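\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Vt}{V_{\rm tr}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmbis}{Theorem \ref{monotone}'}
\numberwithin{equation}{section}

\title[Intersections and spanning forests on random networks]{Monotonicity and sharp moment conditions for intersections and spanning forests on random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
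Two random walks on a transitive graph intersect infinitely often exactly when their expected number of intersections is infinite. On general graphs this criterion fails, and the intersection property does not pass to subgraphs. We prove that both principles hold on every unimodular random network whose total conductance at the root has a finite second moment, and that no smaller moment is enough. In particular, connectivity of the wired uniform spanning forest is inherited by invariant subnetworks and is stable under unimodular rough isometries. We then find, for every $d\geq5$, all the pairs $(p,q)$ for which ergodic conductances on $\Z^d$ with $\omega\in L^p$ and $\omega^{-1}\in L^q$ always produce a forest with infinitely many trees: either $p,q\geq1$, or $d/\min(p,2)+1/q\leq d-1$. The results on intersections are proved for any number of walks.
\end{abstract}

\maketitle

\section{Introduction and main results}

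Consider an infinite graph with a conductance on each edge, and two independent random walks that cross the edges with probabilities proportional to these conductances. The two trajectories may share finitely or infinitely many vertices. The aim of this paper is to understand how this alternative depends on the conductances when they are random and statistically homogeneous, but otherwise arbitrary.

\smallskip

The question matters because it governs the wired uniform spanning forest (WSF). Erd\H os and Taylor \cite{ET} showed that two simple random walks on $\Z^d$ intersect infinitely often if and only if $d\leq4$. Pemantle \cite{Pem} proved that the forest of $\Z^d$ is a single tree for $d\leq 4$ and has infinitely many trees for $d\geq5$, and Benjamini, Lyons, Peres and Schramm \cite{BLPS} extended the link between the two problems to all networks. Random networks arise here as models of disordered media, but also in less direct ways. For instance, the infinite trees of the arboreal gas form the WSF of a translation-invariant random subgraph of $\Z^d$ with slowly decaying correlations \cite{HH}. One therefore wants statements that require neither mixing nor heat kernel estimates.

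\smallskip

For recurrence, two such statements are classical. A walk is recurrent exactly when its expected number of returns is infinite, and by Rayleigh's principle it stays recurrent when the conductances are lowered. For intersections both analogues are false. If $\Z^5$ and $\Z$ are glued at one vertex, the number of intersections is finite but has infinite mean \cite{LPS}. If two half-spaces of $\Z^3$ are joined through one vertex, the resulting subgraph has a disconnected WSF \cite{HH}. Lyons, Peres and Schramm \cite{LPS} proved that the first moment criterion does hold for transitive chains. On unimodular random graphs, Halberstam and Hutchcroft \cite{HH} obtained a criterion in which the expectation is conditioned on one of the two trajectories. They also put forward, informally, the principle that connectivity of the WSF should pass to reasonable subgraphs. They confirmed it for unimodular subgraphs of $\Z^d$ with $d\leq4$, by a method which also covers transitive graphs of at most quartic growth.

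We establish both the first moment criterion and the monotonicity principle for all unimodular networks, under an optimal moment assumption. The same tools give the exact moment conditions under which Pemantle's theorem in high dimension survives in an ergodic environment.

\subsection{Model and main results}
A \emph{network} is a countable set $V$ with a symmetric function $c:V\times V\to[0,\infty)$ that vanishes on the diagonal and satisfies $\pi(x):=\sum_yc(x,y)<\infty$. We do not assume connectedness, and we call \emph{clusters} the components of the graph $\{c>0\}$. Under $P_x$ the random walk $(X_n)$ starts at $x$ and jumps from $y$ to $z$ with probability $c(y,z)/\pi(y)$. Its Dirichlet form and its symmetric Green function are
\[
\cE(u)=\frac12\sum_{x,y}c(x,y)\big(u(x)-u(y)\big)^2,\qquad g(x,y)=\frac1{\pi(y)}\sum_{n\geq0}P_x(X_n=y).
\]
At an isolated vertex $x$ the walk stays put, and we set $g(x,x)=\infty$ and $g(x,y)=g(y,x)=0$ for $y\neq x$. For real $r>1$ let
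\[
S_r(x):=\sum_{y\in V}g(x,y)^r .
\]
For an integer $r\geq2$, let $X^1,\dots,X^r$ be independent walks, all started at $x$ under $P_x$, and put
\[
I_r:=\#\big\{(n_1,\dots,n_r):\ X^1_{n_1}=\dots=X^r_{n_r}\big\}.
\]
On a recurrent cluster $I_r$ and $S_r$ are infinite. On a transient cluster, $I_r=\infty$ means almost surely that the $r$ ranges have infinitely many common vertices, and
\begin{equation}\label{meanI}
E_x[I_r]=\sum_yg(x,y)^r\pi(y)^r .
\end{equation}
We use only the following fact about spanning forests \cite[Theorems 9.2 and 9.4]{BLPS}. On an infinite, connected, locally finite network, the WSF is a.s.\ a single tree if $P_x(I_2=\infty)=1$, and it has a.s.\ infinitely many trees if $P_x(I_2=\infty)=0$.

\smallskip

Under a probability measure $\P$, let $(G,o)$ be a random rooted graph with vertex set $V$. It is infinite, connected and locally finite, and it may carry marks. An object built from $G$ is \emph{equivariant} if it depends measurably on $G$, does not depend on the root and commutes with isomorphisms. We assume that $(G,o)$ is \emph{unimodular} \cite{AL}, that is, every equivariant $F:V\times V\to[0,\infty]$ satisfies the mass transport principle
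\begin{equation}\label{mtp}
\E\sum_{x\in V}F(o,x)=\E\sum_{x\in V}F(x,o).
\end{equation}
Translation-invariant environments on $\Z^d$, graphs built equivariantly on stationary point processes under the Palm measure, and local limits of finite graphs are examples. From now on $c$ is an equivariant family of conductances on $V$. It need not be supported on the edges of $G$.

Our first result is the first moment criterion.

\begin{thm}\label{criterion}
Let $r\geq2$ be an integer and assume $\E[\pi(o)]<\infty$. Then $\P$-a.s.\ the following holds for all $x\in V$.
\begin{itemize}
\item[(i)] If $S_r(x)=\infty$, then $P_x(I_r=\infty)=1$.
\item[(ii)] If $S_r(x)<\infty$ and $\E[\pi(o)^r]<\infty$, then $E_x[I_r]<\infty$.
\end{itemize}
In particular, when $\E[\pi(o)^r]<\infty$, one has $I_r=\infty$ $P_x$-a.s.\ if and only if $E_x[I_r]=\infty$.
\end{thm}

The second result is the analogue of Rayleigh's principle. Quantities attached to a second family of conductances $c'$ carry a prime.

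\begin{thm}\label{monotone}
Let $c,c'$ be equivariant conductances. Suppose that, for some constant $L$, a.s.\ $\cE'(u)\leq L\,\cE(u)$ for all finitely supported $u$. Then for every real $r>1$, $\P$-a.s.\ and for all $x\in V$,
\[
S_r(x)=\infty\quad\Longrightarrow\quad S'_r(x)=\infty .
\]
If moreover $r$ is an integer and $\E[\pi(o)^r]<\infty$, then $P_x(I_r=\infty)>0$ implies $P'_x(I_r=\infty)=1$.
\end{thm}

\begin{cor}\label{forests}
The following statements hold $\P$-a.s.
\begin{itemize}
\item[(i)] Let $c$ be connected and locally finite with $\E[\pi(o)^2]<\infty$, and let $c'\leq c$ be equivariant. If the WSF of $c$ is connected, then so is the WSF of each infinite cluster of $c'$.
\item[(ii)] Let the degrees of $G$ be bounded by a constant and let $H$ be an equivariant subgraph. Suppose that, for some constant $L$, every vertex of $G$ is within distance $L$ of $H$ and $\dist_H\leq L\dist_G$ on $H$. Then the WSF of $H$ is connected if and only if the WSF of $G$ is.
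\end{itemize}
\end{cor}

Part (ii) is what we mean by stability under unimodular rough isometries. Given a rough isometry $\phi:G_1\to G_2$ between graphs of bounded degree, let $G$ be their disjoint union with the edges $\{x,\phi(x)\}$ added. If this marked graph is unimodular, then (ii) applies with $H=G_1$ and with $H=G_2$. Connectivity of the \emph{free} spanning forest has no such stability, even among Cayley graphs of the same group \cite{PT}.

\smallskip

We turn to the lattice. An \emph{ergodic environment} is a family $\omega=(\omega_e)$ of conductances in $(0,\infty)$ on the nearest-neighbour edges of $\Z^d$, whose law is stationary and ergodic under translations. We write $\omega\in L^p$ if $\omega_e\in L^p(\P)$ for every edge $e$. For constant conductances, $I_r$ is finite exactly when $r(d-2)>d$. The next theorem says which moments preserve this.

\begin{thm}\label{lattice}
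Let $d\geq3$ and $r\geq2$ be integers with $r(d-2)>d$, and let $p,q\in(0,\infty]$. If
\begin{equation}\label{region}
\min(p,q)\geq1\qquad\text{or}\qquad\frac d{\min(p,r)}+\frac1q\leq d-1,
\end{equation}
then $I_r<\infty$ a.s.\ in every ergodic environment with $\omega\in L^p$ and $\omega^{-1}\in L^q$. If \eqref{region} fails, there is an ergodic environment with $\omega\in L^p$ and $\omega^{-1}\in L^q$ in which $I_r=\infty$ a.s.

In particular, for $d\geq5$, these moments force the WSF to have infinitely many trees if and only if \eqref{region} holds with $r=2$.
\end{thm}

For $r=2$ the smallest admissible $q$ is $2/(d-2)$. The boundary of the region has a jump: as $q\uparrow1$ the required $p$ decreases to $d/(d-2)$, while $p=1$ suffices at $q=1$.

\begin{rem}\label{optimal}
In Theorems \ref{criterion}(ii) and \ref{monotone}, the moment of order $r$ cannot be replaced by a moment of order $p<r$. Take $d\geq5$ and define $q<1$ by $d/r+1/q=d-1$. Theorem \ref{lattice} provides $\omega\in L^p$ with $\omega^{-1}\in L^q$ and $I_r=\infty$. By the same theorem $I_r<\infty$ for the smaller conductances $\omega\wedge1$, and $S_r<\infty$ for $\omega$ by Proposition \ref{capbound}(ii). With $r=2$ this also shows that the second moment is needed in Corollary \ref{forests}(i).
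\end{rem}

\subsection{State of the art, techniques and structure of the paper}
Sections \ref{input}--\ref{comparison} concern general unimodular networks. The lattice appears in Section \ref{prooflattice}.

\begin{description}
\item[Section \ref{input}] We collect some identities for capacities and a zero--one law for $I_r$. For two simple random walks this law is known, see \cite{AL,AHNR}.

\smallskip

\item[Section \ref{proofcriterion}] We prove Theorem \ref{criterion}. The second moment computation is the one used in \cite{LPS}, after Le Gall and Rosen \cite{LR}. Transitivity is replaced by starting the walks at the maximizer of a truncated Green sum. This controls the Green function on a set of good vertices, and the maximum principle together with \eqref{mtp} extends the control to all vertices. Mass transport was applied to related questions, through last-visit decompositions, in \cite{BC,HP,HH}.

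\smallskip

\item[Section \ref{comparison}] We prove Theorem \ref{monotone}. The trace inequality of Aldous and Lyons \cite[Section 5]{AL} compares averaged return probabilities, and hence the quantities $\E[S_2(o)]$. It does not decide our question, since rare traps can make this mean infinite while $S_2(o)$ is finite. Our substitute is Lemma \ref{transfer}, which turns a lower bound on capacities into an $\ell^r$ bound on the Green function. It can be localized to any equivariant set and works for all $r>1$.

\smallskip

\item[Section \ref{prooflattice}] We prove Theorem \ref{lattice}. The closest earlier result that we know in high dimension is due to Legrand, Sabot and Schapira \cite{LSS}. They prove by a first moment computation that the critical random walk snake is transient for $d\geq5$ when $1/p+1/q<2/d$, which is the range of the heat kernel estimates of \cite{ADS}. In dimension three, connectivity of the forest is deduced from Green function asymptotics in \cite{CCLS}. We use no pointwise estimate on the Green function. The capacity bound comes from a weighted version of the argument behind the boxing inequality \cite{Gus}, and the case $p=q=1$ uses Calder\'on--Zygmund stopping cubes. Our counterexamples are built on lacunary scales, as is the one of \cite{BBT} for the invariance principle.

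\smallskip

\item[Section \ref{extensions}] We show that in Theorem \ref{monotone} it suffices to compare the Dirichlet forms on average. We apply this to low dimensions and to two questions of \cite{LSS}, and we list some open problems.
\end{description}

\subsection{Notation}
We write $\P,\E$ for the environment and $P_x,E_x$ for the walks in a fixed environment. By \eqref{mtp}, an equivariant property that holds a.s.\ at the root holds a.s.\ at every vertex \cite[Lemma 2.3]{AL}. We use this without further comment. The union of the transient clusters is $\Vt=\{x:g(x,x)<\infty\}$. For a kernel $k$ and a finitely supported $f$ we put $\langle f,kf\rangle=\sum_{x,y}f(x)k(x,y)f(y)$.

On $\Z^d$, $|x|$ is the supremum norm and $|x-e|\geq1$ is the larger of the distances from $x$ to the two endpoints of the edge $e$. The absolute increment of $u$ along $e$ is $|\nabla u(e)|$. The letter $C$ denotes finite deterministic constants that may change from line to line.

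\section{Input from potential theory}\label{input}

\subsection{Capacities}
For a finite set $B$ in a network, let $h_B(x)$ be the probability that the walk from $x$ ever visits $B$, and let
\[
\capa(B):=\inf\{\cE(u):\ u\geq0\text{ finitely supported},\ u=1\text{ on }B\}.
\]
We abbreviate $h_y=h_{\{y\}}$. We recall some standard facts, see \cite{Bar,LP}. Capacity is increasing in $B$, and $\capa(\{x\})>0$ if and only if $x\in\Vt$. The kernel $g$ is finite and positive semidefinite on $\Vt$. Every finite $B\subset\Vt$ carries an equilibrium measure $e_B\geq0$, which satisfies
\begin{equation}\label{equilibrium}
h_B(x)=\sum_{y\in B}g(x,y)e_B(y),\qquad\capa(B)=\sum_{y\in B}e_B(y)=\cE(h_B).
\end{equation}

\begin{lem}\label{potential}
Let $B,Q\subset\Vt$ be finite and let $\lambda>0$.
\begin{itemize}
\item[(i)] If $f$ is supported on $B$, then $(\sum_xf(x))^2\leq\capa(B)\langle f,gf\rangle$.
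\item[(ii)] If $g(z,\cdot)\geq\lambda$ on $B$ for some vertex $z$, then $\capa(B)\leq1/\lambda$.
\item[(iii)] If $h_Q\geq\lambda$ on $B$, then $\capa(B)\leq\capa(Q)/\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{equilibrium} we have $\sum_xf(x)=\sum_{x,y}f(x)g(x,y)e_B(y)$ and $\langle e_B,ge_B\rangle=\capa(B)$, so (i) is the Cauchy--Schwarz inequality for $g$. For (ii), note that $\lambda\capa(B)\leq h_B(z)\leq1$. For (iii), the symmetry of $g$ gives
$\lambda\capa(B)\leq\sum_xe_B(x)h_Q(x)=\sum_ye_Q(y)h_B(y)\leq\capa(Q)$.
\end{proof}

\subsection{A zero--one law}

\begin{lem}\label{zeroone}
Assume $\E[\pi(o)]<\infty$. Then $\P$-a.s., $P_x(I_r=\infty)\in\{0,1\}$ for all $x\in V$ and all integers $r\geq2$.
\end{lem}

\begin{proof}
On recurrent clusters the probability is $1$, so we may assume that $\P(o\in\Vt)>0$. Bias $\P$ by $\pi(o)\ind_{\Vt}(o)$, and join two independent walks from $o$ into a two-sided path $(X_n)_{n\in\Z}$. A finite piece $(x_a,\dots,x_b)$ of this path has weight
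\[
\prod_{a\leq i<b}c(x_i,x_{i+1})\Big/\prod_{a<i<b}\pi(x_i),
\]
whichever of its vertices is the root. By \eqref{mtp}, the law of $(G,(X_n)_{n\in\Z})$, taken up to isomorphism, is therefore invariant under time shifts.

The event $\Gamma$ that $\{X_n\}_{n\geq0}\cap\{X_n\}_{n\leq0}$ is infinite is shift-invariant. Approximate it in probability by events depending on $(G,X_{-m},\dots,X_m)$, and shift these by $m$ or by $-m$. This shows that $\Gamma$ coincides a.s.\ with an event depending on $(G,(X_n)_{n\geq0})$, and also with one depending on $(G,(X_n)_{n\leq0})$. The two halves of the path are independent given $(G,o)$. Hence $P_o(\Gamma)=P_o(\Gamma)^2$, which is the claim for $r=2$.

Now let $r\geq3$ and $x\in\Vt$. If $P_x(I_2=\infty)=0$, then $P_x(I_r=\infty)=0$. Otherwise $P_x(I_2=\infty)=1$. A bounded harmonic function on the cluster of $x$ then has a.s.\ the same limit along two independent walks. This limit is thus deterministic, and the function is constant. The probability that independent walks from $x_1,\dots,x_r$ have infinitely many common vertices is bounded and harmonic in each variable, so it is constant on the cluster. By L\'evy's zero--one law the constant is $0$ or $1$.
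\end{proof}

\section{The first moment criterion}\label{proofcriterion}

The first lemma holds on every network. For an integer $r\geq2$ and $v\in\Vt$, let $\ell^i(v)$ be the number of visits of $X^i$ to $v$ divided by $\pi(v)$. For $B\subset\Vt$ put $J_B=\sum_{v\in B}\prod_{i=1}^r\ell^i(v)$, and write $J=J_{\Vt}$.

\begin{lem}\label{secondmoment}
For $K>0$ let $A=\{x\in\Vt:\ P_x(J\geq K/2)<2^{-r-2}\}$. Then $\sum_{y\in A}g(x,y)^r\leq K$ for all $x\in A$.
\end{lem}

\begin{proof}
Let $B\subset A$ be finite and nonempty, and set $U(z)=\sum_{y\in B}g(z,y)^r$. Choose $x\in B$ that maximizes $U$ over $B$. Then $E_x[J_B]=U(x)\in(0,\infty)$. The Markov property gives
\[
E_x[\ell^1(v)\ell^1(w)]\leq\big(g(x,v)+g(x,w)\big)\,g(v,w).
\]
By the independence of the walks and the choice of $x$,
\[
E_x[J_B^2]\leq2^{r-1}\sum_{v,w\in B}\big(g(x,v)^r+g(x,w)^r\big)g(v,w)^r=2^r\sum_{v\in B}g(x,v)^rU(v)\leq2^rU(x)^2 .
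\]
The Paley--Zygmund inequality yields $P_x(J\geq U(x)/2)\geq2^{-r-2}$. Since $x\in A$, this forces $U(x)<K$. So $U<K$ on $B$, and we conclude by letting $B$ increase to $A$.
\end{proof}

Unimodularity allows us to remove the restriction $y\in A$ from such sums, and even to insert a weight.

\begin{lem}\label{removal}
Let $r>1$ be real. Let $A\subset V$ be an equivariant set such that a.s.\ $\sum_{y\in A}g(x,y)^r<\infty$ for all $x\in A$. Let $\varphi\geq0$ be an equivariant function with $\E[\varphi(o)]<\infty$. Then a.s.
\[
\sum_{z\in V}g(x,z)^r\varphi(z)<\infty\qquad\text{for all }x\in A .
\]
\end{lem}

\begin{proof}
For $K\in\N$ let $A_K=\{x\in A:\sum_{y\in A}g(x,y)^r\leq K\}$, and let $T=\inf\{n\geq0:X_n\in A_K\}$. For $z\in V$ and $y\in A_K$, the strong Markov property gives $g(z,y)=E_z[g(X_T,y);\,T<\infty]$. By Jensen's inequality,
\[
\sum_{y\in A_K}g(z,y)^r\leq E_z\Big[\sum_{y\in A_K}g(X_T,y)^r;\ T<\infty\Big]\leq K\qquad\text{for every }z\in V.
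\]
Mass transport and the symmetry of $g$ now give
\[
\E\Big[\ind_{A_K}(o)\sum_{z\in V}g(o,z)^r\varphi(z)\Big]=\E\Big[\varphi(o)\sum_{y\in A_K}g(o,y)^r\Big]\leq K\,\E[\varphi(o)]<\infty .
\]
The claim follows because $A=\bigcup_KA_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For (ii), apply Lemma \ref{removal} with $A=\{S_r<\infty\}$ and $\varphi=\pi^r$, and use \eqref{meanI}.

For (i), suppose that $P_x(I_r=\infty)<1$. Then $x\in\Vt$, and $I_r<\infty$ $P_x$-a.s.\ by Lemma \ref{zeroone}. Hence $J<\infty$ $P_x$-a.s., and $x$ belongs to the set $A$ of Lemma \ref{secondmoment} for some $K\in\N$. Each of these countably many sets is equivariant. Lemma \ref{removal} with $\varphi=1$ shows that $S_r$ is finite on each of them.
\end{proof}

\section{A comparison estimate for Green functions}\label{comparison}

By Lemma \ref{potential}(i), the Green function gives lower bounds on capacities. The next lemma says that, up to a constant, no kernel with this property has a smaller averaged $\ell^r$ norm.

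\begin{lem}\label{transfer}
Let $A\subset V$ and $k:A\times A\to[0,\infty)$ be equivariant. Assume that a.s., for every finite $B\subset A$ and every $f\geq0$ supported on $B$,
\begin{equation}\label{hypk}
\Big(\sum_xf(x)\Big)^2\leq\capa(B)\,\langle f,kf\rangle .
\end{equation}
Then, for every real $r>1$,
\begin{equation}\label{conclk}
\E\Big[\ind_A(o)\sum_{y\in A}g(o,y)^r\Big]\leq\frac{2^r}{r-1}\,\E\Big[\ind_A(o)\sum_{y\in A}k(o,y)^r\Big].
\end{equation}
If the right-hand side is finite, then a.s.\ $S_r(x)<\infty$ for all $x\in A$.
\end{lem}

\begin{proof}
Applying \eqref{hypk} to singletons shows that $A\subset\Vt$. Fix $\lambda>0$ and $m,n\in\N$. Write $x\sim y$ when $x,y\in A$, $g(x,y)\geq\lambda$, $\dist_G(x,y)\leq n$, and the balls of radius $n$ around $x$ and around $y$ have at most $m$ vertices each. We allow $x\sim x$. This relation is symmetric and equivariant, and $N(x):=\#\{y:y\sim x\}\leq m$. For $z\in V$ define
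\[
f_z(x):=N(x)^{-1/2}\ \text{ if }x\sim z,\qquad f_z(x):=0\ \text{ otherwise},\qquad\sigma(z):=\sum_xf_z(x).
\]

By Lemma \ref{potential}(ii), the support of $f_z$ has capacity at most $1/\lambda$. Thus \eqref{hypk} gives $\lambda\sigma(z)^2\leq\langle f_z,kf_z\rangle$. Subtracting $\frac\lambda2\sigma(z)^2$ from both sides, we get
\[
\frac\lambda2\,\sigma(z)^2\leq\sum_{x,y\in A}f_z(x)f_z(y)\Big(k(x,y)-\frac\lambda2\Big)_+ .
\]
Take the expectation at $z=o$, and use \eqref{mtp} to exchange the roles of $z$ and $x$. Since $\sum_zf_z(x)^2\leq1$ for every $x$, we have $\sum_zf_z(o)f_z(y)\leq1$. Therefore
\begin{equation}\label{upper}
\frac\lambda2\,\E[\sigma(o)^2]\leq\E\Big[\ind_A(o)\sum_{y\in A}\Big(k(o,y)-\frac\lambda2\Big)_+\Big].
\end{equation}
On the other hand, a second use of \eqref{mtp} gives
\[
\E\big[N(o)^{1/2}\sigma(o)\big]=\frac12\,\E\sum_{x\sim o}\bigg(\sqrt{\frac{N(o)}{N(x)}}+\sqrt{\frac{N(x)}{N(o)}}\bigg)\geq\E[N(o)].
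\]
As $2N^{1/2}\sigma\leq N+\sigma^2$ and $N$ is bounded, it follows that $\E[\sigma(o)^2]\geq\E[N(o)]$. We insert this in \eqref{upper} and let $m\to\infty$ and then $n\to\infty$. By monotone convergence,
\[
\frac\lambda2\,\E\Big[\ind_A(o)\,\#\{y\in A:g(o,y)\geq\lambda\}\Big]\leq\E\Big[\ind_A(o)\sum_{y\in A}\Big(k(o,y)-\frac\lambda2\Big)_+\Big].
\]
Multiply by $\lambda^{r-2}$ and integrate over $\lambda>0$. For $t\geq0$ we have
\[
\int_0^t\frac{\lambda^{r-1}}2\,{\rm d}\lambda=\frac{t^r}{2r},\qquad\int_0^\infty\lambda^{r-2}\Big(t-\frac\lambda2\Big)_+{\rm d}\lambda=\frac{2^{r-1}t^r}{r(r-1)},
\]
which yields \eqref{conclk}. The last assertion follows from Lemma \ref{removal} with $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
Fix $K\in\N$ and let $A=\{S'_r\leq K\}$. Every vertex of $A$ is transient for $c'$. The hypothesis gives $\capa'\leq L\capa$, so Lemma \ref{potential}(i) for $c'$ shows that \eqref{hypk} holds with $k=Lg'$. The expectation on the right of \eqref{conclk} is at most $L^rK$. Hence $S_r<\infty$ on $A$, and letting $K\to\infty$ proves the first assertion.

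Taking $u=\ind_{\{o\}}$ in the hypothesis gives $\pi'(o)\leq L\pi(o)$. The second assertion therefore follows from the first, from Theorem \ref{criterion}(ii) for $c$ and from Theorem \ref{criterion}(i) for $c'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{forests}]
Part (i) is Theorem \ref{monotone} with $r=2$, combined with the result of \cite{BLPS} recalled after \eqref{meanI}. In (ii), it shows that connectivity passes from $G$ to $H$.

For the converse, attach each vertex outside $H$ as a leaf to a nearest vertex of $H$. Ties are broken with i.i.d.\ uniform marks, which preserve unimodularity. We obtain an equivariant graph $\widetilde H$ on $V$ with bounded degrees. The endpoints of each edge of $G$ are joined in $\widetilde H$ by a path of length at most $2+L(2L+1)$, and each edge of $\widetilde H$ lies on a bounded number of these paths. By Cauchy--Schwarz, $\cE_G\leq C\cE_{\widetilde H}$. Erasing the excursions to the added leaves turns a walk on $\widetilde H$ into a walk on $H$, so $P_x(I_2=\infty)$ is the same in these two graphs for $x\in H$. It remains to apply Theorem \ref{monotone}, with $c$ the unit conductances of $\widetilde H$ and $c'$ those of $G$.
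\end{proof}

\section{Proof of Theorem \ref{lattice}}\label{prooflattice}

We regard a stationary environment on $\Z^d$ as a unimodular marked graph rooted at $0$. We will need a stationary system of \emph{dyadic cubes}. Let $\xi$ be a vector of $d$ independent uniform $2$-adic integers. The dyadic cubes of side $2^j$, for $j\geq0$, are the sets $z+[0,2^j)^d$ with $z\equiv\xi\pmod{2^j}$. They form nested partitions of $\Z^d$, whose joint law is stationary and ergodic.

\subsection{A capacity bound on a good set}
In this subsection $\omega$ is an ergodic environment with $\omega^{-1}\in L^q$, where $\frac1{d-1}<q\leq1$. No positive moment is needed. Put
\[
\alpha:=d-1-\frac1q\in(0,d-2],\qquad s:=\frac d\alpha,\qquad w_e:=1+\omega_e^{-q},\qquad\rho_x(e):=|x-e|+w_e,
\]
and define the good sets
\begin{equation}\label{good}
A_K:=\Big\{x\in\Z^d:\ \sum_{e:\,|x-e|\leq2^j}w_e\leq K2^{jd}\ \text{ for all }j\geq0\Big\}.
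\end{equation}
By the ergodic theorem, $\bigcup_{K\in\N}A_K=\Z^d$ a.s. Constants may now depend on $K$.

\begin{lem}\label{boxing}
For every $x\in A_K$ and every finitely supported $u\geq0$,
\[
u(x)\leq C\sum_e\rho_x(e)^{1-d}\,|\nabla u(e)| .
\]
\end{lem}

\begin{proof}
By integrating over the level sets of $u$, it suffices to treat $u=\ind_W$ with $W$ finite and $x\in W$. Let $\Lambda_j=x+[-2^j,2^j]^d$, and take the least $j\geq0$ such that $|W\cap\Lambda_j|\leq|\Lambda_j|/2$. By minimality, or because $x\in W$ when $j=0$, we have $|W\cap\Lambda_j|\geq2^{jd}/C$.

Join each point of $W\cap\Lambda_j$ to each point of $\Lambda_j\setminus W$ by changing the coordinates one after the other. Each of these paths crosses the boundary of $W$, and each edge lies on at most $C2^{j(d+1)}$ of them. Hence $\Lambda_j$ contains at least $a2^{j(d-1)}$ boundary edges of $W$, for some $a=a(d)>0$. By \eqref{good}, at most $\frac a22^{j(d-1)}$ edges of $\Lambda_j$ have $w_e>\frac{2K}a2^j$. This leaves at least $\frac a22^{j(d-1)}$ boundary edges with $\rho_x(e)\leq C2^j$, and the claim follows.
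\end{proof}

\begin{prop}\label{capbound}
The following holds a.s.
\begin{itemize}
\item[(i)] Every finite $B\subset A_K$ satisfies $|B|\leq C\capa(B)^s$. In particular the walk is transient.
\item[(ii)] If $q<1$, then $S_s(x)<\infty$ for all $x\in\Z^d$.
\end{itemize}
\end{prop}

\begin{proof}
For $x,y\in A_K$ define
\[
k(x,y):=\sum_ew_e^{1/q}\,\rho_x(e)^{1-d}\rho_y(e)^{1-d}.
\]
We first estimate this kernel. For $j,m\geq0$ let
\[
\varepsilon_j(x):=2^{-j(d-1+1/q)}\sum_{e:\,\rho_x(e)\leq2^j}w_e^{1/q},\qquad\psi_m(x):=\sum_{j\geq0}2^{-\eta|j-m|}\varepsilon_j(x),
\]
where $\eta=\min(\alpha,1/q)>0$. Given $x$ and $y$, choose $m$ with $2^m\leq1+|x-y|<2^{m+1}$. An edge with $|x-e|\leq|y-e|$ satisfies $\rho_y(e)\geq\max(\rho_x(e),2^{m-1})$. Group such edges according to the $j$ for which $2^{j-1}<\rho_x(e)\leq2^j$. Their contribution to $k(x,y)$ is at most
\[
C\sum_j\varepsilon_j(x)\,2^{j/q-(d-1)\max(j,m)}=C2^{-m\alpha}\Big(\sum_{j\leq m}2^{-(m-j)/q}\varepsilon_j(x)+\sum_{j>m}2^{-(j-m)\alpha}\varepsilon_j(x)\Big).
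\]
The other edges are treated symmetrically, so
\begin{equation}\label{kbound}
k(x,y)\leq C2^{-m\alpha}\big(\psi_m(x)+\psi_m(y)\big).
\end{equation}
If $\rho_x(e)\leq2^j$, then $|x-e|\leq2^j$ and $w_e^{1/q}\leq2^{j(1/q-1)}w_e$. By \eqref{good}, this gives $\varepsilon_j\leq K$ and $\psi_m\leq C$ on $A_K$. In particular $k(x,y)\leq C(1+|x-y|)^{-\alpha}$.

Next let $B\subset A_K$ be finite, let $f\geq0$ be supported on $B$, and let $u\geq0$ be finitely supported with $u=1$ on $B$. Lemma \ref{boxing}, the Cauchy--Schwarz inequality and $\omega_e^{-1}\leq w_e^{1/q}$ give
\[
\sum_xf(x)\leq C\sum_e|\nabla u(e)|\sum_xf(x)\rho_x(e)^{1-d}\leq C\,\cE(u)^{1/2}\langle f,kf\rangle^{1/2}.
\]
Thus a constant multiple of $k$ satisfies \eqref{hypk} on $A_K$. Taking $f=\ind_B$ and using $\sum_{y\in B}(1+|x-y|)^{-\alpha}\leq C|B|^{1-\alpha/d}$, we obtain $|B|^{\alpha/d}\leq C\capa(B)$. This is (i).

For (ii), note that $\alpha s=d$ and that $\psi_m^s\leq C\psi_m$ on $A_K$. At most $C2^{md}$ points $y$ satisfy $2^m\leq1+|y|<2^{m+1}$. So \eqref{kbound} and stationarity give
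\[
\E\Big[\ind_{A_K}(0)\sum_{y\in A_K}k(0,y)^s\Big]\leq C\sum_m\E[\psi_m(0)]\leq C\sum_j\E[\varepsilon_j(0)].
\]
By stationarity again, and because $q<1$,
\[
\sum_j\E[\varepsilon_j(0)]\leq C\sum_{e\ni0}\E\Big[w_e^{1/q}\sum_{j:\,2^j\geq w_e}2^{-j(1/q-1)}\Big]\leq C\sum_{e\ni0}\E[w_e]<\infty .
\]
Lemma \ref{transfer} now shows that $S_s<\infty$ on $A_K$, for every $K$.
\end{proof}

\subsection{Proof of sufficiency}
Assume \eqref{region}. Its second alternative forces $p>1$, so the following two cases cover the whole region.

\smallskip

\noindent\textbf{The case $q<1$.} Here \eqref{region} says that $\alpha>0$ and $s\leq\min(p,r)$. By Proposition \ref{capbound}(ii) we may apply Lemma \ref{removal} with exponent $s$, $A=\Z^d$ and $\varphi=\pi^s$. Since $h_y(0)\leq\min(1,g(0,y)\pi(y))$, the expected number of vertices visited by all $r$ walks is
\[
\sum_yh_y(0)^r\leq\sum_yg(0,y)^s\pi(y)^s<\infty\qquad\P\text{-a.s.}
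\]
The walks are transient, so $I_r<\infty$ a.s.

\smallskip

\noindent\textbf{The case $p,q\geq1$.} We may take $p=q=1$, so that $s=d/(d-2)<r$. Now $\pi^s$ need not be integrable, and we count cubes instead of vertices. Let $Q$ be a finite set. By Lemma \ref{potential}(iii) and Proposition \ref{capbound}(i), the set $\{x\in A_K:h_Q(x)\geq\lambda\}$ has at most $C(\capa(Q)/\lambda)^s$ points. Hence
\begin{equation}\label{hitQ}
\sum_{x\in A_K}h_Q(x)^r\leq C\capa(Q)^s\int_0^1\lambda^{r-1-s}\,{\rm d}\lambda\leq C\capa(Q)^s .
\end{equation}

Take the dyadic cubes independent of $\omega$. If $Q$ has side $2^j$ and contains $x$, a linear cutoff function gives
\[
\capa(Q)\leq4^{-j}\sum_{e:\,|x-e|\leq2^{j+1}}\omega_e .
\]
By the ergodic theorem there is a constant $M$ such that a.s., for each $x$, this is at most $M2^{j(d-2)}=M|Q|^{1/s}$ for all large $j$. Call a dyadic cube \emph{bad} if $\capa(Q)>M|Q|^{1/s}$. Each vertex lies in finitely many bad cubes. The maximal bad cubes and the remaining singletons therefore form an equivariant partition $\mathcal Q$ of $\Z^d$. The parent of a maximal bad cube is not bad, so $\capa(Q)^s\leq C|Q|$ for all $Q\in\mathcal Q$.

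Let $Q(y)$ be the element of $\mathcal Q$ that contains $y$. Apply \eqref{mtp} to $F(x,y)=\ind_{A_K}(x)\,h_{Q(y)}(x)^r/|Q(y)|$ and use \eqref{hitQ}:
\[
\E\Big[\ind_{A_K}(0)\sum_{Q\in\mathcal Q}h_Q(0)^r\Big]=\E\Big[\frac1{|Q(0)|}\sum_{x\in A_K}h_{Q(0)}(x)^r\Big]\leq C .
\]
Since $K$ is arbitrary, $\sum_{Q\in\mathcal Q}h_Q(0)^r<\infty$ a.s. By the Borel--Cantelli lemma, only finitely many elements of $\mathcal Q$ are visited by all $r$ walks. These sets are finite and the walks are transient, so $I_r<\infty$ a.s. \qed

\subsection{Proof of necessity}\label{necessity}
If \eqref{region} fails, then at least one of the following holds:
\[
\text{(a)}\ \ \frac dr+\frac1q>d-1;\qquad\text{(b)}\ \ q<1,\ p<\infty\ \text{ and }\ \frac dp+\frac1q>d-1;\qquad\text{(c)}\ \ p<1 .
\]
In each case the environment will be an equivariant function of the dyadic cubes, hence stationary and ergodic. Let $R_n=2^{n!}$, so that $R_{n-1}=R_n^{o(1)}$. We use only the scales $n\geq n_0$, with $n_0$ large, and we call \emph{$n$-cubes} the dyadic cubes of side $R_n$. The $n$-cube containing the origin is $Q_n$.

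For $0<\beta<1/q$ we define the \emph{barrier environment} $\bar\omega\leq1$. If the endpoints of $e$ lie in different $n$-cubes for some $n$, set $\bar\omega_e=R_n^{-\beta}$ for the largest such $n$. Otherwise set $\bar\omega_e=1$. A given edge joins two $n$-cubes with probability $1/R_n$. Thus $\bar\omega$ is well defined, and
\begin{equation}\label{barrier}
\E[\bar\omega_e^{-q}]\leq1+\sum_nR_n^{\beta q-1}<\infty,\qquad\sum_{e\text{ leaving }Q_n}\bar\omega_e\leq2dR_n^{d-1-\beta}.
\end{equation}

\smallskip

\noindent\textbf{Case (a).} Choose $\beta\in(0,1/q)$ with $d-1-\beta<d/r$, and take $\omega=\bar\omega$. Fix $K$ and let $B=\{x\in Q_n:S_r(x)\leq K\}$. By Lemma \ref{potential}(i) and H\"older's inequality,
\[
|B|^2\leq\capa(Q_n)\sum_{x,y\in B}g(x,y)\leq\capa(Q_n)\,K^{1/r}|B|^{2-1/r}.
\]
Testing the capacity with $\ind_{Q_n}$ and using \eqref{barrier}, we get $|B|\leq K(2dR_n^{d-1-\beta})^r=o(R_n^d)$. But $\E|B|=R_n^d\,\P(S_r(0)\leq K)$ by \eqref{mtp}. Hence $S_r(0)=\infty$ a.s., and $I_r=\infty$ a.s.\ by Theorem \ref{criterion}(i).

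\smallskip

In the other two cases we create in each $n$-cube one vertex that all the walks are likely to visit. The construction uses the following data for each $n$:
\begin{itemize}
\item a cube $D_n\subset[0,R_n)^d$ with $|D_n|/R_n^d\to1$, and its lowest corner $v_n$;
\item a flow $\theta_n$ on the edges inside $D_n$ that sends mass $1/|D_n|$ from $v_n$ to each point of $D_n$;
\item a function $b_n\geq0$ supported on the edges inside $D_n$.
\end{itemize}
We translate these data into every $n$-cube, keeping the same names, and we set
\[
\omega:=\omega^0+\sum_{n\geq n_0}b_n,\qquad\text{where }\omega^0=\bar\omega\ \text{ or }\ \omega^0\equiv1 .
\]
An $n$-cube is \emph{clean} if, for all $m>n$, $b_m$ vanishes on every edge with an endpoint in the cube.

\begin{lem}\label{hubs}
Let $p<\infty$. Assume that, for some $\zeta>0$, all $n$ and all edges $e$,
\begin{equation}\label{H1}
\E[b_n(e)^p]+\P(b_n(e)>0)\leq CR_n^{-\zeta}.
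\end{equation}
Assume also that there are deterministic $\delta_n\to0$ such that, in every clean $n$-cube,
\begin{equation}\label{H2}
\capa(D_n)\sum_e\theta_n(e)^2/\omega_e\leq\delta_n .
\end{equation}
Then $\omega\in L^p$ and $I_r=\infty$ a.s.\ for every $r$.
\end{lem}

\begin{proof}
That $\omega\in L^p$ follows from \eqref{H1}, by Minkowski's inequality if $p\geq1$ and by subadditivity of $t\mapsto t^p$ if $p<1$. Moreover, $Q_n$ fails to be clean with probability at most $CR_n^d\sum_{m>n}R_m^{-\zeta}$, which tends to $0$.

Suppose that $Q_n$ is clean, and consider the copies of $D_n$, $v_n$ and $\theta_n$ inside it. If the walk is transient, then $\cE(h_{v_n})=\capa(\{v_n\})\leq\capa(D_n)$. Summation by parts and Cauchy--Schwarz give
\[
\frac1{|D_n|}\sum_{x\in D_n}\big(1-h_{v_n}(x)\big)\leq\sum_e|\theta_n(e)|\,|\nabla h_{v_n}(e)|\leq\delta_n^{1/2}.
\]
If the walk is recurrent, the left-hand side is $0$. By \eqref{mtp} it follows that
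\[
\E\big[1-h_{v_n}(0)\big]=\E\Big[R_n^{-d}\sum_{x\in Q_n}\big(1-h_{v_n}(x)\big)\Big]\longrightarrow0 .
\]
So, averaging over the environment, all $r$ walks from $0$ visit $v_n$ with probability tending to $1$. Since $v_n$ is uniformly distributed on a set of $R_n^d$ points, $|v_n|\to\infty$ in probability. The set of common vertices is therefore a.s.\ unbounded.
\end{proof}

\noindent\textbf{Case (b).} Since $q<1$, the inequality $d/p+1/q>d-1$ also holds at $p=d/(d-2)$. Increasing $p$ if necessary, we may therefore assume that $p>d/(d-2)$. Choose $\beta\in(0,1/q)$ and $\gamma\in(0,d/p)$ with $\beta+\gamma>d-1$. Take $\omega^0=\bar\omega$, so that $\omega^{-1}\in L^q$ by \eqref{barrier}. Let $D_n=[0,R_n)^d$, and for $e$ inside $D_n$ put
\[
t_n(e):=R_n^\gamma\,|v_n-e|^{2-d},\qquad b_n(e):=t_n(e)\,\ind_{\{t_n(e)\geq1\}} .
\]
As $(d-2)p>d$, we have $\P(b_n(e)>0)\leq\E[b_n(e)^p]\leq CR_n^{\gamma p-d}$. This is \eqref{H1}.

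Join $v_n$ to each $x\in D_n$ by a monotone lattice path that stays within distance $d$ of the segment $[v_n,x]$. Let $\theta_n$ be the average of the unit flows along these paths. The points $x$ whose path uses $e$ lie in a cone of aperture $C/|v_n-e|$, so $|\theta_n(e)|\leq C|v_n-e|^{1-d}$. Inside an $n$-cube we have $\bar\omega\geq R_{n-1}^{-\beta}$, and hence $\omega\geq R_{n-1}^{-\beta}t_n$. Therefore
\[
\sum_e\frac{\theta_n(e)^2}{\omega_e}\leq CR_{n-1}^\beta R_n^{-\gamma}\sum_{e\subset D_n}|v_n-e|^{-d}=R_n^{-\gamma+o(1)}.
\]
On the edges leaving a clean $n$-cube all the $b_m$ vanish, so $\capa(D_n)\leq2dR_n^{d-1-\beta}$ by \eqref{barrier}. Since $\beta+\gamma>d-1$, condition \eqref{H2} holds and Lemma \ref{hubs} applies.

\smallskip

\noindent\textbf{Case (c).} Take $\omega^0\equiv1$, so that $\omega^{-1}\in L^\infty$. Write $R=R_n$ and set
\[
\zeta:=\frac{1-p}4,\qquad a:=\lceil R^{1-\zeta/2}\rceil,\qquad l:=\lceil R^{1/2}\rceil,\qquad D_n:=[a,R-a)^d .
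\]
For $x\in D_n$, let $x'$ be obtained by rounding the last coordinate of $x$ down to $a+l\Z$. Go from $v_n$ to $x'$ by adjusting first the last coordinate and then the others in order. Then go straight from $x'$ to $x$. Let $\theta'$ and $\theta''$ be the averages over $x\in D_n$ of the unit flows along the first and the second part of this path. The flow $\theta'$ is supported on one line and on the hyperplanes at heights in $a+l\Z$, hence on at most $CR^{d-1/2}$ edges. Moreover,
\[
|\theta'|\leq1,\qquad\sum_e|\theta'(e)|\leq dR,\qquad|\theta''|\leq l/|D_n| .
\]

Put $\theta_n:=\theta'+\theta''$ and $b_n:=R^{d-1+\zeta}|\theta'|$. Then $\E[b_n(e)]\leq dR^\zeta$ and $\P(b_n(e)>0)\leq CR^{-1/2}$. By H\"older's inequality, $\E[b_n(e)^p]\leq CR^{\zeta p-(1-p)/2}\leq CR^{-\zeta}$, so \eqref{H1} holds. Since $\omega\geq\max(1,b_n)$,
\[
\sum_e\frac{\theta_n(e)^2}{\omega_e}\leq2R^{1-d-\zeta}\sum_e|\theta'(e)|+2\sum_e\theta''(e)^2\leq CR^{2-d-\zeta}.
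\]
To bound $\capa(D_n)$ we use $u=(1-\dist(\cdot,D_n)/a)_+$, with the distance taken in the supremum norm. Its gradient is at most $1/a$. It is supported on at most $CaR^{d-1}$ edges, which lie inside the $n$-cube but not inside $D_n$. If the cube is clean, then $\omega\leq1+\sum_{m<n}R_m^d=R^{o(1)}$ on these edges. Thus $\capa(D_n)\leq R^{d-2+\zeta/2+o(1)}$, and \eqref{H2} holds with $\delta_n=R^{-\zeta/2+o(1)}$. Lemma \ref{hubs} applies, and the proof of Theorem \ref{lattice} is complete. \qed

\section{Extensions and perspectives}\label{extensions}

\subsection{Comparison on average}
Suppose that, given $G$, further marks are sampled from a law $\P^G$ that depends equivariantly on $G$. The enriched rooted graph is again unimodular. For example, $G$ can be $\Z^d$ with its edges marked by their direction and orientation, and $\P^G$ can then be any translation-invariant law.

\begin{thmbis}
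Let $c$ be equivariant conductances on $G$, and let $c'$ be equivariant conductances on the enriched graph. Suppose that, for some constant $L$, a.s.\ $\E^G[\cE'(u)]\leq L\,\cE(u)$ for all finitely supported $u$. Then the conclusions of Theorem \ref{monotone} hold.
\end{thmbis}

\begin{proof}
Fix $K,M\in\N$ and let $A'=\{S'_r\leq K\}$. The set and the kernel
\[
A:=\{x:\P^G(x\in A')\geq1/M\},\qquad k(x,y):=\E^G\big[g'(x,y);\ x,y\in A'\big]
\]
are equivariant functions of $G$ alone. Jensen's inequality gives $\sum_yk(x,y)^r\leq K$.

Let $B\subset A$ be finite and let $f\geq0$ be supported on $B$. Put $f'=f\ind_{A'}$. By Lemma \ref{potential}(i) for $c'$,
\[
\sum_xf'(x)\leq\capa'(B)^{1/2}\langle f',g'f'\rangle^{1/2}.
\]
The hypothesis implies $\E^G[\capa'(B)]\leq L\capa(B)$. Applying $\E^G$ and Cauchy--Schwarz, we get
\[
M^{-2}\Big(\sum_xf(x)\Big)^2\leq L\capa(B)\langle f,kf\rangle .
\]
By Lemma \ref{transfer}, $S_r<\infty$ on $A$. Almost surely every $x\in A'$ has $\P^G(x\in A')>0$. So the first assertion follows by letting $M\to\infty$ and then $K\to\infty$. The second follows as before, because $\E[\pi'(o)]\leq L\,\E[\pi(o)]$.
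\end{proof}

We give two applications.

\smallskip

\noindent\textbf{Low dimensions.} Let $\omega(x,y)\geq0$ be translation-invariant conductances on $\Z^d$, possibly vanishing or of long range, with $\E\sum_z\omega(0,z)|z|^2<\infty$. Writing a translation by $z$ as a product of unit translations shows that the mean Dirichlet form of $\omega$ is at most a constant times that of the unit conductances. For the latter, $S_r=\infty$ when $r(d-2)\leq d$. Theorem \ref{monotone}' therefore gives $I_r=\infty$ a.s.\ for $\omega$ in this range, which is the complement of the range of Theorem \ref{lattice}. For $r=2$ and nearest-neighbour conductances in $\{0,1\}$, this recovers the translation-invariant case of the theorem of \cite{HH}. For $r=d=3$ it shows that three walks always have infinitely many intersections.

\smallskip

\noindent\textbf{Return probabilities and the critical snake.} Legrand, Sabot and Schapira \cite{LSS} show that the critical random walk snake is transient as soon as
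\begin{equation}\label{series}
\sum_{n\geq1}n\,P_0(X_{2n}=0)<\infty\qquad\P\text{-a.s.}
\end{equation}
They ask \cite[Section 1.2]{LSS} whether \eqref{series} can hold for $d=3,4$, and whether it always holds for $d\geq5$. We can answer both questions for conductances of finite mean.

\begin{cor}
Let $\omega\in L^1$ be an ergodic environment on $\Z^d$. If $d\leq4$, the series in \eqref{series} diverges a.s. If $d\geq5$ and $\omega^{-1}\in L^{2/(d-2)}$, it converges a.s. For $d\geq5$ and every $q<2/(d-2)$, it diverges a.s.\ in some bounded ergodic environment with $\omega^{-1}\in L^q$.
\end{cor}

\begin{proof}
We have $\sum_{n\geq0}(n+1)P_x(X_n=x)=\pi(x)\sum_yg(x,y)^2\pi(y)$, and this is a.s.\ finite exactly when $S_2(x)$ is. Indeed, one implication is Lemma \ref{removal} with $A=\{S_2<\infty\}$ and $\varphi=\pi$. The other is the same lemma with $\varphi=1$ and
\[
A=\Big\{x:\ \pi(x)\geq1/K,\ \sum_yg(x,y)^2\pi(y)<\infty\Big\},\qquad K\in\N .
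\]
The three claims now follow, in order, from Theorem \ref{monotone}', from Proposition \ref{capbound}(ii) with $s=2$, and from case (a) of Section \ref{necessity} with $r=2$.
\end{proof}

In particular, the condition $1/p+1/q<2/d$ of \cite{LSS} for the transience of the snake in dimension $d\geq5$ can be replaced by $p=1$ and $q=2/(d-2)$.

\subsection{Open problems and perspectives}
When $r(d-2)\leq d$ we have shown that a first moment of the conductances forces $I_r=\infty$. We have not determined which pairs $(p,q)$ with $p<1$ do the same. The first moment also enters Theorem \ref{criterion}(i), but only through Lemma \ref{zeroone}, and we do not know whether it is needed there.

\smallskip

When the WSF is disconnected, one can contract each tree to a vertex and consider the diameter of the resulting graph. On $\Z^d$ it equals $\lfloor(d-1)/4\rfloor$ by \cite{BKPS}. It would be interesting to know whether this diameter is also stable under unimodular rough isometries, and which moments preserve its value in an ergodic environment.

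\smallskip

Finally, Lemma \ref{removal} relies on both the symmetry of the Green function and the mass transport principle. The criterion of \cite{LPS} for transitive chains needs neither. We do not know whether Theorem \ref{criterion} extends to stationary random graphs that are not reversible.

\end{document}
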